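\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\E{{\bf E}\,}
\def\poly{{\rm poly}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Faster approximations of the joint spectral radius, and their limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract. Blondel and Nesterov approximate the joint spectral radius of $m$ matrices of size $n$ with relative accuracy $m^{-1/k}$ by using $k$-th Kronecker powers. We show that the same powers, added with random phases, give the accuracy $m^{-1/(2k)}$ for arbitrary real matrices.

Let $\kappa=(\ln m)/\epsilon$. Up to polynomial factors, we reach the accuracy $1-\epsilon$ in randomized time $(9n/\kappa)^{\kappa/2}$ when $\kappa\le n$, and, by a second method, in deterministic time $(C\kappa/n)^{n/2}$ when $\kappa\ge n$. Up to a factor $2^{O(\min(n,\kappa))}$, both quantities are the square root of the size of the Kronecker lifting after its symmetries have been removed.

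We also prove lower bounds. Unless FPT=W[1], no constant accuracy is attainable in time polynomial in $n$ and $m$. Under the Satisfiability Hypothesis, the logarithm of our running time is optimal up to a power $1-o(1)$, both for constant accuracy and for pairs of matrices with $\epsilon=n^{-\alpha}$. Finally, and unconditionally, $m^{-1/k}$ is the exact worst-case accuracy of polynomial Lyapunov functions of even degree $k$.

\section{Introduction}

Let $A_1,\dots,A_m$ be real $n\times n$ matrices, $m\ge2$. For a word $\sigma\in\{1,\dots,m\}^L$ write $A_\sigma=A_{\sigma_L}\cdots A_{\sigma_1}$, and let $a_L$ be the largest spectral norm of these products. The \emph{joint spectral radius} \cite{RS} is
$$\rho=\rho(A_1,\dots,A_m)=\lim_{L\to\infty}a_L^{1/L}=\inf_L a_L^{1/L}.$$
A number $\xi$ has \emph{relative accuracy} $\mu$ if $\mu\xi\le\rho\le\xi$. We aim at $\mu=e^{-\epsilon}\ge1-\epsilon$, and we put
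$$\kappa=(\ln m)/\epsilon .$$

Blondel and Nesterov \cite{BN} proved that
\begin{equation}\label{bn}
m^{-1/k}\rho^{1/k}\Big(\sum_i A_i^{\otimes k}\Big)\le\rho\le\rho^{1/k}\Big(\sum_i A_i^{\otimes k}\Big)
\end{equation}
if the matrices have a common invariant proper cone, and hence, by a semi-definite lifting, for all matrices if $k$ is even. The accuracy $e^{-\epsilon}$ thus requires a matrix of size about $n^\kappa$. Adapting \cite{TB}, they also ruled out a running time polynomial in $n$ and $1/\epsilon$, unless P=NP. This leaves much room. For instance, it does not exclude a running time $2^{1/\epsilon}(nm)^{O(1)}$.

Three better guarantees are known. First, restriction to symmetric tensors reduces the size to $\binom{n+\kappa-1}{\kappa}$; see Protasov \cite{P97} and Parrilo and Jadbabaie \cite{PJ}. The latter also show that sum of squares Lyapunov functions of degree $2d$ have accuracy $\min\{m,\binom{n+d-1}{d}\}^{-1/(2d)}$. Second, the ellipsoid approximation has accuracy $1/\sqrt n$ \cite{AS,BNT}. Applied to products of length $(\ln n)/(2\epsilon)$, it reaches $e^{-\epsilon}$ with about $n^{\kappa/2}$ matrix inequalities; the path-complete methods of \cite{AJPR} have the same guarantee. Third, Protasov's polytope method \cite{P96} takes $c\,\epsilon^{-(n+1)/2}$ operations, where $c$ depends on the dimension and on the matrices.

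We prove that the accuracy $e^{-\epsilon}$ can be reached in time
\begin{equation}\label{main}
\poly\cdot\begin{cases}(9n/\kappa)^{\kappa/2}&\text{if }\kappa\le n\quad\text{(randomized)},\\
(C\kappa/n)^{n/2}&\text{if }\kappa\ge n\quad\text{(deterministic)}.\end{cases}
\end{equation}
Here $C$ is an absolute constant, $0<\epsilon\le1$, and the entries are integers of at most $b$ bits. Throughout, $\poly$ stands for a polynomial of fixed degree in $n,m,b,1/\epsilon$.

As an illustration, take two matrices and $\epsilon=n^{-\alpha}$. The table gives the logarithm to base $n$ of the cost, to leading order. The earlier methods are charged only for the quantities listed above.
$$\begin{array}{l|cc}
&0<\alpha<1&\alpha>1\\ \hline
\text{Best of the three guarantees}&\min\{\frac12,1-\alpha\}\,\kappa&\min\{\frac\alpha2,\alpha-1\}\,n\\[2pt]
\text{Bound (\ref{main})}&\frac12(1-\alpha)\,\kappa&\frac12(\alpha-1)\,n
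\end{array}$$
Two qualifications are in order. For $\kappa\le n$, one can apply \cite{PJ} to long products with $d\approx\kappa/\ln(en/\kappa)$, and this gives $(C\frac n\kappa\ln\frac{en}\kappa)^{\kappa/2}$. We have not seen this combination in print; relative to it, (\ref{main}) removes the logarithm. Also, when $m$ and $\epsilon$ are both fixed, (\ref{main}) halves the exponent of \cite{BN} but only equals that of ellipsoids on products.

The paper is organized as follows. Section \ref{s2} shows that products of polynomial length determine $\rho$ to the required accuracy. In Section \ref{s3} we replace the sum in (\ref{bn}) by a sum with random phases and obtain the accuracy $m^{-1/(2k)}$ (Theorem \ref{t1}). Section \ref{s4} turns this inequality into the first bound in (\ref{main}). The second bound is proved in Section \ref{s5}, from a fast procedure for discarding vertices of a polytope. In Section \ref{s6} we give hardness results that come close to (\ref{main}). In Section \ref{s7} we show that no polynomial Lyapunov function improves on (\ref{bn}) in the worst case. The last section describes what remains open.

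\section{Approximation by products of polynomial length}\label{s2}

The following estimate holds with no irreducibility assumption. The truncation used in its proof is borrowed from Bochi \cite{Bo}.

\begin{lemma}\label{l1}
If $\rho>0$, then for all integers $\ell,s\ge1$,
$$a_{\ell s}\le(a_1/\rho)^{\ell(n-1)}\,(2n^2)^s\rho^{\ell s}.$$
\end{lemma}

\begin{proof}
By \cite{RS} there is a vector norm in which every product $B$ of length $\ell$ has operator norm at most $2\rho^\ell$. By John's theorem, there is then a positive definite $S$ with $\|SBS^{-1}\|\le\beta:=2n\rho^\ell$ for all such $B$. After an orthogonal change of basis, $S={\rm diag}(d_1,\dots,d_n)$ with $d_1\ge\dots\ge d_n$. Thus $|B_{ij}|d_i/d_j\le\beta$.

Put $G=(a_1/\rho)^\ell\ge1$ and choose $S'={\rm diag}(d_i')$ with $d'_i/d'_{i+1}=\min\{d_i/d_{i+1},G\}$. If $i\le j$, then $d_i'/d_j'\le d_i/d_j$. If $i>j$, then either $d'_i/d'_j=d_i/d_j$ or $d_i'/d_j'\le1/G$; in the latter case $|B_{ij}|d_i'/d_j'\le a_1^\ell/G\le\beta$. So all entries of $S'BS'^{-1}$ are at most $\beta$ in magnitude, and its norm is at most $n\beta$. The condition number of $S'$ is at most $G^{n-1}$, and the claim follows by multiplying $s$ such matrices.
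\end{proof}

For integer matrices every $a_L$ is zero or at least one, so $\rho=0$ or $\rho\ge1$. By (\ref{bn}), the first case occurs exactly when $\sum_iA_i\otimes A_i$ is nilpotent, which is easy to test. Our algorithms may therefore assume $\rho\ge1$. Since $a_1\le n2^b$, taking $\ell=\lceil2\ln(2n^2)/\delta\rceil$ and $s=\lceil2n\ln(n2^b)/\delta\rceil$ gives:

\begin{corollary}\label{c1}
For integer matrices with $\rho\ge1$ and for $\delta>0$, there is an explicit $L_0$, bounded by a polynomial in $n,b,1/\delta$, such that $\rho\le a_L^{1/L}\le e^\delta\rho$ for every multiple $L$ of $L_0$. \qed
\end{corollary}

\section{Random Kronecker lifting}\label{s3}

The loss in (\ref{bn}) comes from adding $m^L$ products. With random phases such a sum only grows like $m^{L/2}$, an effect that Valiant \cite{V} exploited to detect correlations. We must check that the largest product is not cancelled. This follows from Jensen's formula, as in Herman's lower bounds for Lyapunov exponents \cite{H}.

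Let $z_{t,i}$, for $t\ge1$ and $1\le i\le m$, be independent and uniformly distributed on the complex unit circle. Put $z_\sigma=z_{1,\sigma_1}\cdots z_{L,\sigma_L}$.

\begin{lemma}\label{l2}
Let $c_\sigma$, $\sigma\in\{1,\dots,m\}^L$, be vectors in a complex Euclidean space, and let $F=\sum_\sigma z_\sigma c_\sigma$. Then
$$\E\|F\|^2=\sum_\sigma\|c_\sigma\|^2,\qquad \E\ln\|F\|\ge\max_\sigma\ln\|c_\sigma\|.$$
\end{lemma}

\begin{proof}
The identity holds because the $z_\sigma$ are orthonormal. For the inequality, fix $\sigma$. By projecting on the line through $c_\sigma$, we may assume that the coefficients are scalars. Write $F=z_{L,\sigma_L}F'+F''$, where $F'$ and $F''$ do not involve $z_{L,\sigma_L}$. By Jensen's formula, the mean of $\ln|F|$ over this variable is $\ln\max\{|F'|,|F''|\}$. Hence $\E\ln|F|\ge\E\ln|F'|$. Now $F'$ has the same form as $F$, with words of length $L-1$, and $c_\sigma$ is one of its coefficients. Induction on $L$ ends the proof.
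\end{proof}

For $k\ge1$ define the random matrices and their Lyapunov exponent by
$$Z_t=\sum_{i=1}^m z_{t,i}A_i^{\otimes k},\qquad \lambda_k=\lim_{L\to\infty}\frac1L\,\E\ln\|Z_L\cdots Z_1\|_F .$$
The limit exists in $[-\infty,\infty)$ by subadditivity. We can now state our improvement of (\ref{bn}).

\begin{theorem}\label{t1}
For arbitrary real matrices and every $k\ge1$,
$$m^{-1/(2k)}e^{\lambda_k/k}\le\rho\le e^{\lambda_k/k}\le\rho^{1/(2k)}\Big(\sum_iA_i^{\otimes2k}\Big).$$
\end{theorem}

\begin{proof}
We have $Z_L\cdots Z_1=\sum_\sigma z_\sigma A_\sigma^{\otimes k}$ and $\|A_\sigma^{\otimes k}\|_F=\|A_\sigma\|_F^k$. Lemma \ref{l2} and the concavity of the logarithm give
$$k\ln a_L\le\E\ln\|Z_L\cdots Z_1\|_F\le\tfrac12\ln\sum_\sigma\|A_\sigma\|_F^{2k}.$$
The last sum is at most $m^Ln^ka_L^{2k}$. It also equals $v^T(\sum_iA_i^{\otimes2k})^Lv$, where $v$ is the vectorized identity matrix of size $n^k$. Divide by $kL$ and let $L\to\infty$.
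\end{proof}

Thus, on every instance, the new bound of degree $k$ is at least as good as the bound (\ref{bn}) of degree $2k$. Both can be evaluated on symmetric tensors. For two matrices of size $10$, the dimensions involved are as follows.
$$\begin{array}{l|rrrr}
\text{Accuracy}&0.707&0.840&0.917&0.957\\ \hline
\text{Bound (\ref{bn})}&10^2&10^4&10^8&10^{16}\\
\text{Bound (\ref{bn}), symmetric tensors}&55&715&24310&2042975\\
\text{Theorem \ref{t1}, symmetric tensors}&10&55&715&24310
\end{array}$$

\section{Implementation of the lifting}\label{s4}

Lyapunov exponents are hard to compute in general \cite{TB}. We do not need $\lambda_k$ itself, however, and a few finite products suffice.

\begin{theorem}\label{t2}
Let $k$ be an integer with $\kappa/2+1\le k\le\kappa/2+3$. A randomized algorithm finds, with probability at least $2/3$, an approximation of $\rho$ with relative accuracy $e^{-\epsilon}$ in time $\binom{n+k-1}{k}\cdot\poly$. For $\kappa\le n$ this is at most $(9n/\kappa)^{\kappa/2}\cdot\poly$.
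\end{theorem}

\begin{proof}
Let $\delta=\epsilon/(4k)$. Choose $L\le\poly$ as in Corollary \ref{c1}, and large enough that $6R\sqrt n\le e^{\delta L}$, where $R=\lceil3(1+L\ln m)\rceil\ge6$. Consider
$$F=\big(Z_L\cdots Z_1e_j^{\otimes k}\big)_{j=1}^n=\sum_\sigma z_\sigma c_\sigma,\qquad c_\sigma=\big((A_\sigma e_j)^{\otimes k}\big)_{j=1}^n .$$
The number $c=\max_\sigma\|c_\sigma\|$ satisfies $n^{-k/2}a_L^k\le c\le\sqrt n\,a_L^k$.

Put $X=\ln(\|F\|/c)$ and $p=\Pr[X\ge-1]$. We have $\E X\ge0$ by Lemma \ref{l2}, and $X\le L\ln m$ by the triangle inequality. So $0\le pL\ln m-(1-p)$, that is, $p\ge1/(1+L\ln m)$. By Lemma \ref{l2} and Markov's inequality, $\Pr[\|F\|>Rm^{L/2}c]\le R^{-2}$. Therefore the largest of $R$ independent samples of $\|F\|$ lies in $[c/e,\,Rm^{L/2}c]$, except with probability $e^{-3}+1/R<1/3$.

The algorithm replaces each phase by a complex rational of modulus at most one, at distance at most $2^{-B}$. This changes $F$ by at most $L2^{-B}m^Lc$, which is below $c/6$ for some $B=O(L\ln m)$. The computed maximum $Y$ then lies in $[c/6,\,2Rm^{L/2}c]$. Hence $\xi=e^\delta Y^{1/(kL)}$ satisfies
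$$\rho\le\xi\le e^{3\delta}m^{1/(2k)}\rho\le e^{\epsilon-\delta}\rho ,$$
where we used $(\ln m)/(2k)\le\epsilon(k-1)/k=\epsilon-4\delta$. The spare factor $e^\delta$ allows for rounding $\xi$.

It remains to compute $F$. Identify $x^{\otimes k}$ with the form $u\mapsto\la x,u\ra^k$. A symmetric tensor becomes a form $f$ with $\binom{n+k-1}{k}$ coefficients $f_\alpha$. Its squared norm is $\sum|f_\alpha|^2\alpha!/k!$, and $A^{\otimes k}$ acts by $f(u)\mapsto f(A^Tu)$. Gaussian elimination writes $A_i^T$ as a product of $O(n^2)$ permutations, diagonal matrices and transvections, with rational entries of polynomial length. Each of these substitutions turns a monomial into at most $k+1$ monomials. So one application of $Z_t$ costs $\poly$ operations per coefficient, and all numbers keep polynomial length.

Finally, if $\kappa\le n$, then $\binom{n+k-1}{k}\le(e+en/k)^k\le(9n/\kappa)^{\kappa/2+3}$.
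\end{proof}

\section{Polytope approximation}\label{s5}

For $\kappa$ much larger than $n$, Theorem \ref{t2} gains only a factor of about $2^n$ over the symmetric lifting. In this range we follow Protasov \cite{P96} and iterate polytopes. Write $K(Y)$ for the convex hull of $Y\cup-Y$.

A symmetric convex body can be approximated within a factor $1+\eta$ by a polytope with $2^{O(n)}\eta^{-(n-1)/2}$ vertices \cite{NNR}. In fixed dimension, such polytopes can be found in nearly linear time \cite{AFM}. We need nearly linear time with an overhead of only $2^{O(n)}$. As in Dudley's construction \cite{Du}, we locate a vertex by the sum of its position and a normal vector.

We use two known facts. Let $N(K,E)$ be the number of translates of $E$ needed to cover $K$. For a symmetric convex body $K$, given by a membership oracle with inner and outer radii, an ellipsoid $E$ with $N(K,E)N(E,K)\le2^{O(n)}$ can be computed deterministically \cite{DV}. The number of steps is $2^{O(n)}$ times a polynomial in the length of the data. Moreover, the polar bodies satisfy $N(K^\circ,E^\circ)\le2^{O(n)}N(E,K)$ \cite{KM}.

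\begin{lemma}\label{l3}
Let $Y\subset{\bf Z}^n$ be finite and let $\eta\in(0,1]$ be rational, all numbers having at most $b$ bits. In time $|Y|\,2^{O(n)}(b/\eta)^{O(1)}$ one can compute $Y'\subseteq Y$ such that
$$K(Y)\subseteq(1+2\eta)K(Y'),\qquad|Y'|\le2^{O(n)}(b+\eta^{-n/2-1}).$$
\end{lemma}

\begin{proof}
After deleting redundant coordinates, we may assume that $Y$ spans $\R^n$.

\emph{A coarse approximation.} Let $Y_0$ initially be a basis taken from $Y$. Scan $Y$, and add $y$ to $Y_0$ whenever $y\notin2K(Y_0)$. If $y'$ is the positive multiple of such a $y$ on the boundary of $2K(Y_0)$, then $\frac34y'+\frac14K(Y_0)$ lies in the new hull and misses the old one. So each addition multiplies the volume by at least $1+4^{-n}$. The volume stays between $2^n/n!$ and $2^{n(b+1)}$, hence $|Y_0|\le2^{O(n)}b$. At the end, $Y\subseteq2K$ with $K=K(Y_0)$.

\emph{The grid.} Compute $E$ as above. Since $2^{-O(n)}E\subseteq K\subseteq2^{O(n)}E$, a rational linear map of polynomial length sends $E$ to the unit ball, up to a factor two. In the new coordinates, $K$ and $K^\circ$ are each covered by $2^{O(n)}$ unit balls. In particular both lie in the ball of radius $r=2^{O(n)}$ about the origin. Partition the space into cubes with a rational side between $\frac12\sqrt{\eta/n}$ and $\sqrt{\eta/n}$. The cubes meeting $2K+K^\circ$ lie in $2^{O(n)}$ balls of radius $4$. Such a ball has volume $2^{O(n)}n^{-n/2}$, so there are at most $2^{O(n)}\eta^{-n/2}$ of these cubes. Each cube has a slot for one point; the occupied slots are kept in a dictionary.

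\emph{The selection.} Start with $Y'=Y_0$ and empty slots. For each $y\in Y$, put $W=Y_0$ and repeat the following steps.
\begin{enumerate}
\item Let $P=\{x\in K(W)^\circ:\la x,y\ra\ge1+2\eta\}$. If $P$ is empty, pass to the next $y$.
\item Otherwise let $x$ be the point of least norm in $P$, and look up the cube containing $x+y$. Note that $x+y\in K^\circ+2K$.
\item If its slot holds a point $w$ with $\la x,y-w\ra\le\eta$, add $w$ to $W$ and return to step 1.
\item Otherwise write $y$ in the slot, add $y$ to $Y'$, and pass to the next $y$.
\end{enumerate}
We always have $W\subseteq Y'$, and an empty $P$ means that $y\in(1+2\eta)K(W)$. This proves the inclusion.

In step 3 we have $\la x,w\ra\ge1+\eta$, while the next point $x'$ satisfies $\la x',w\ra\le1$. Thus $\|x'-x\|\ge\eta/(2r)$. Since $x'$ lies in the previous set $P$, we get $\|x'\|^2\ge\|x\|^2+\eta^2/(4r^2)$. So there are $O(r^4/\eta^2)$ rounds for each $y$. Each round solves a convex quadratic program, which takes time polynomial in its size \cite{KTK}. This proves the time bound.

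Suppose that in step 4 the point $y$ replaces $w$ in the cube with center $z$. Then $z=x+y+g$ with $\|g\|^2\le\eta/4$, and $d=y-w$ satisfies $\la x,d\ra>\eta$. Therefore
$$\|z-w\|^2-\|z-y\|^2=2\la x,d\ra+2\la g,d\ra+\|d\|^2\ge2\eta-\|g\|^2\ge\eta .$$
The first occupant of a slot is within $r+1$ of the center. Each slot is therefore written at most $1+(r+1)^2/\eta$ times, and the bound on $|Y'|$ follows.
\end{proof}

Since an overhead $2^{O(n)}$ is allowed, we can apply many matrices between two selections. This is the source of the factor $1/n$ in the base of the next bound.

\begin{theorem}\label{t3}
For $\kappa\ge n$, an approximation of $\rho$ with relative accuracy $e^{-\epsilon}$ can be computed deterministically in time
$$\big(C\min\{\kappa/n,\,1/\epsilon\}\big)^{n/2}\cdot\poly .$$
\end{theorem}

\begin{proof}
Let $\ell=\lceil n/\ln m\rceil$ and $\eta=\min\{1,\epsilon\ell/8\}$. Then $m^\ell\le me^n$ and $1/\eta\le8\min\{\kappa/n,1/\epsilon\}$. Let $Y^{(0)}=\{e_1,\dots,e_n\}$, and let $Y^{(t+1)}$ be the result of Lemma \ref{l3} applied to $\{A_\sigma y:|\sigma|=\ell,\ y\in Y^{(t)}\}$. By induction,
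$$Y^{(t)}\subseteq\{A_\sigma e_j:|\sigma|=t\ell,\ j\le n\}\subseteq(1+2\eta)^tK(Y^{(t)}).$$
By Corollary \ref{c1}, choose $L=t\ell\le\poly$ such that $a_L^{1/L}\le e^{\epsilon/4}\rho$ and $\sqrt n\le e^{\epsilon L/4}$. The largest norm $r$ of a point in $Y^{(t)}$ satisfies
$$r\le a_L\le\sqrt n\,(1+2\eta)^tr\le e^{\epsilon L/2}r .$$
So $\xi=e^{\epsilon/2}r^{1/L}$ lies in $[\rho,e^{3\epsilon/4}\rho]$. All points are integer vectors of polynomial length, and each of the $t$ stages takes time $2^{O(n)}\eta^{-n/2}\cdot\poly$.
\end{proof}

\section{Computational complexity analysis}\label{s6}

The Exponential Time Hypothesis has recently been reported to be false (see \cite{MIT}), and we do not use it. We rely on FPT$\ne$W[1], which says that cliques of size $c$ cannot be detected in time $f(c)$ times a fixed polynomial, for any computable $f$. We also use the Satisfiability Hypothesis (SH) of Stearns and Hunt \cite{SH}. It is equivalent to the statement that 3-SAT with $p$ clauses cannot be solved in time $2^{O(p^{1-\delta})}$ for any $\delta>0$ \cite{MIT}. By Dinur's PCP theorem \cite{Di}, SH implies the same for the following gap problem, with some constant $\theta>0$ \cite{MIT}: distinguish satisfiable formulas from those in which every assignment falsifies at least $\theta p$ clauses.

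We first record a standard way of reducing the number of matrices.

\begin{lemma}\label{l4}
Let $B_1,\dots,B_s$ have size $\nu$, let $s,m\ge2$ and $\ell=\lceil\log_ms\rceil$. There are matrices $A_1,\dots,A_m$ of size at most $2s\nu$, whose entries are $0$, $1$ or entries of the $B_w$, with $\rho(A_1,\dots,A_m)^\ell=\rho(B_1,\dots,B_s)$. Their products of length $\ell$ preserve a subspace $\R^\nu$, on which they act as the matrices $B_w$, each of which occurs.
\end{lemma}

\begin{proof}
Fix a surjection $\pi:\{1,\dots,m\}^\ell\to\{1,\dots,s\}$. Take one copy $e_u\otimes\R^\nu$ for each word $u$ of length less than $\ell$; there are fewer than $2m^{\ell-1}\le2s$ such words. Let $A_i$ send $e_u\otimes x$ to $e_{ui}\otimes x$ if $|u|<\ell-1$, and to $e_\emptyset\otimes B_{\pi(ui)}x$ otherwise. Each nonzero block of a product of length $L$ is a product of $L/\ell+O(1)$ matrices $B_w$, and the assertions follow.
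\end{proof}

Our first reduction starts from the \emph{vector sum problem}. We are given $h$ lists, each of $s$ vectors in $\{-s,\dots,s\}^r$, where $2\le h\le s$ and $r\le s$. The question is whether one can pick a vector from each list so that the sum is zero. We test the sum by a polynomial fingerprint. Fingerprints were used for products of stochastic matrices by Condon \cite{Co}, and for parameterized inapproximability in \cite{KLM}.

\begin{lemma}\label{l5}
Given an instance of vector sum and $2\le m\le s$, one can construct in time $s^{O(1)}$ a set of $m$ matrices with entries in $\{0,1\}$ and of size $s\le n\le32s^6$, such that any approximation of $\rho$ with relative accuracy $m^{-1/(2h)}$ decides the instance.
\end{lemma}

\begin{proof}
Choose a prime $q$ with $2s^2<q\le4s^2$. Let $P_{j,w}\in{\bf F}_q[t]$ have as coefficients the $w$-th vector of list $j$. Take a vertex $o$ and vertices $(j,t,c)$, with $1\le j<h$ and $t,c\in{\bf F}_q$. Let $B_w$ be the adjacency matrix of the arcs
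\begin{align*}
o&\to(1,t,P_{1,w}(t))&&\text{for all }t,\\
(j-1,t,c)&\to(j,t,c+P_{j,w}(t))&&\text{for }1<j<h,\\
(h-1,t,c)&\to o&&\text{if }c+P_{h,w}(t)=0 .
\end{align*}
Every path visits $o$ once every $h$ steps. The number of paths from $o$ to $o$ labelled $w_1,\dots,w_h$ is the number of roots of $\sum_jP_{j,w_j}$. Hence $\rho(B_1,\dots,B_s)^h$ is the largest such number of roots. Since $hs<q$, the polynomial is zero exactly when the chosen vectors sum to zero. So this number is $q$ for a positive instance, and less than $s$ otherwise.

Apply Lemma \ref{l4}, with $\nu\le hq^2\le16s^5$ and $\ell\le2\log_ms$. The joint spectral radii in the two cases differ by a factor greater than $s^{1/(h\ell)}\ge m^{1/(2h)}$.
\end{proof}

A system of $h$ constraints, each given by the list of its allowed assignments, is an instance of vector sum. For each variable and each two consecutive constraints containing it, reserve one coordinate. It holds the value of the variable in the first constraint and minus its value in the second. The parameter $s$ can be enlarged at will by repeating vectors. In this way, finding a clique of size $c$ in a graph with $v$ vertices becomes an instance with $h=\binom c2$ and $s=\max\{v,c\}^2$. A formula with $p$ clauses, divided into $h\le p$ groups, becomes an instance with $s=\max\{8^{\lceil p/h\rceil},3p\}$.

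Our second reduction keeps the size of the matrices linear, whereas in \cite{TB} it is quadratic.

\begin{lemma}\label{l6}
From an instance of the gap problem with $p$ clauses one can construct in polynomial time two non-negative rational matrices of size $O(p)$, with $\rho=1$ if the formula is satisfiable and $\rho\le(1-\theta/3)^{1/(27p)}$ otherwise.
\end{lemma}

\begin{proof}
Number the variables from $1$ to $3p$, and give each clause three literals, repeating some if needed. We use ordinary letters $1,\dots,7$ and a letter $\#$. For each clause, let the ordinary letters name its satisfying assignments, with repetitions. Each letter moves mass between states by the rules below, and mass for which no rule applies is lost.

Any letter sends the mass of a state $o$ in equal parts to $\mathsf a_1,\dots,\mathsf a_p$. An ordinary letter $w$ acts by
\begin{gather*}
\mathsf a_p\to\dots\to\mathsf a_1\to\mathsf b_{1,w},\qquad \mathsf b_{1,w'}\to\dots\to\mathsf b_{p,w'}\quad(1\le w'\le7),\\
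\mathsf c_{3p,\beta}\to\dots\to\mathsf c_{1,\beta}\quad(\beta=0,1),\qquad \mathsf c_{1,\,w\bmod2}\to\mathsf d_1\to\dots\to\mathsf d_{3p},
\end{gather*}
moving mass along one arrow. The letter $\#$ sends every $\mathsf d_i$ to $o$. For each literal of clause $i$, it sends a third of the mass of $\mathsf b_{i,w}$ to $\mathsf c_{v,\beta}$. Here $v$ is the variable of the literal, and $\beta$ is its value in the assignment that $w$ names for clause $i$. This defines eight substochastic matrices of size $17p+1$.

Mass starting from a single state is lost or reaches $o$ within $9p$ steps, and all of it that reaches $o$ does so at the same time. A return from $o$ to $o$ reads one letter and then a word $u\#u'\#$, with $u,u'$ ordinary. Just before the first $\#$, the state $\mathsf b_{i,w}$ has mass at most $1/p$, and it has none unless $w$ is the $i$-th letter from the end of $u$. The mass sent to $\mathsf c_{v,\beta}$ survives only if the $v$-th letter of $u'$ has parity $\beta$.

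Read these parities as an assignment, completed arbitrarily. Each clause that it falsifies loses at least a third of its share. So in a negative instance at most $1-\theta/3$ of the mass returns, and the joint spectral radius is at most $(1-\theta/3)^{1/(9p)}$. For a satisfiable formula, suitable words with $|u|=p$ and $|u'|=3p$ return all the mass, and the radius is one. Lemma \ref{l4} with $\ell=3$ finishes the construction.
\end{proof}

\begin{theorem}\label{t4}
Unless {\rm FPT=W[1]}, the following are impossible, even for matrices with entries in $\{0,1\}$:
\begin{itemize}
\item[(a)] accuracy $1-\epsilon$ for two matrices in time $f(\epsilon)n^{O(1)}$, with $f$ computable;
\item[(b)] accuracy $n^{-1/\omega(n)}$ in time $(nm)^{O(1)}$, with $\omega$ computable, nondecreasing and unbounded. In particular, no constant accuracy is attainable in polynomial time.
\end{itemize}
Under {\rm SH}, the following are impossible for every $\delta\in(0,1)$, even for non-negative matrices with entries of $O(\log n)$ bits:
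\begin{itemize}
\item[(c)] any fixed accuracy $\mu\in(0,1)$ in time $n^{O((\ln m)^{1-\delta})}m^{O(1)}$;
\item[(d)] accuracy $1-n^{-\alpha}$ for two matrices in time $\exp O(n^{(1-\delta)\min\{1,\alpha\}})$, for any fixed $\alpha>0$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), apply Lemma \ref{l5} to the clique problem with $m=2$. The accuracy needed depends only on $c$.

For (b), first enlarge $s$ until $\omega(s)\ge22h$, which costs a computable function of $c$. Then take $m=s$. Since $s\le n\le s^{11}$, we have $n^{1/\omega(n)}\le m^{1/(2h)}$.

For (c), apply Lemma \ref{l5} to 3-SAT with $h=\lceil\tau\sqrt p\rceil$ and $m=s$. If the constant $\tau$ is small, then $m^{1/(2h)}\ge8^{p/(2h^2)}\ge1/\mu$ for large $p$. Both $\ln n$ and $\ln m$ are $O(\sqrt p)$, so 3-SAT would be solved in time $2^{O(p^{1-\delta/2})}$.

For (d), pad the matrices of Lemma \ref{l6} with zeros to size $n=\lceil C'p^{1/\min\{1,\alpha\}}\rceil$. For a large constant $C'$, the accuracy $1-n^{-\alpha}$ decides the gap problem, in time $2^{O(p^{1-\delta})}$.
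\end{proof}

The reductions are deterministic, so they also apply to randomized algorithms under the randomized forms of the hypotheses. Part (b) is sharp, because ellipsoids on products of length $\lceil1/(2\delta)\rceil$ give the accuracy $n^{-\delta}$ in polynomial time. In (c) and (d), the bound (\ref{main}) gives $n^{O(\ln m)}m^{O(1)}$ and $\exp O(n^{\min\{1,\alpha\}}\ln n)$, respectively.

\section{Polynomial Lyapunov functions}\label{s7}

We now give lower bounds that need no hypothesis. Let $V=\max\{V_1,\dots,V_N\}$, where the $V_a$ are non-negative forms of degree $d$, and suppose that $V(x)>0$ for $x\ne0$. We say that $V$ \emph{certifies} $\gamma$ if $V(A_ix)\le\gamma^dV(x)$ for all $i$ and $x$; this implies $\rho\le\gamma$. The definition covers sums of squares, maxima of quadratic forms, and symmetric polytopes with $2N$ facets.

For even $k$, a single form of degree $k$ certifies any $\gamma>m^{1/k}\rho$ \cite{PJ}. Ando and Shih \cite{AS} showed that this factor is sharp for $k=2$. It is in fact sharp in every degree.

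\begin{theorem}\label{t5}
Let $m\ge2$, let $k\ge2$ be even, and let $\delta>0$. There are sets of $m$ matrices with entries in $\{0,1\}$, of arbitrarily large size $n$ and with $\rho\ge1$, for which the following holds. Suppose that $V$ certifies $\gamma$ and that its degree $d$ divides $k$.
\begin{itemize}
\item[(a)] If $N=1$, then $\gamma\ge(1-\delta)m^{1/k}\rho$.
\item[(b)] If $\gamma\le m^{1/(2k)}\rho$, then $N\ge n^{(1-\delta)k/4}$.
\end{itemize}
\end{theorem}

\begin{proof}
Take a prime $q>k$ and an integer $j\ge1$. Let $\mathcal C$ be the set of the $q^k$ polynomials of degree less than $k$ over ${\bf F}_q$, and let $g(t)=t^k$. For a polynomial $f$, let $x_f\in\R^{q^2}$ be the indicator vector of its graph. For $w\in\mathcal C$ define
$$B_w(y_1\otimes\dots\otimes y_j)=\la x_w,y_1\ra\;y_2\otimes\dots\otimes y_j\otimes x_{w+g}.$$
For ${\bf w}\in\mathcal C^j$ put $x_{\bf w}=\bigotimes_ix_{w_i}$ and $x'_{\bf w}=\bigotimes_ix_{w_i+g}$. Then $B_{w_j}\cdots B_{w_1}=x'_{\bf w}x_{\bf w}^T$. For $w,w'\in\mathcal C$ the polynomial $w+g-w'$ has at most $k$ roots, so $\la x_{w'},x_{w+g}\ra\le k$. Also $\la x_0,x_g\ra=1$. Hence the joint spectral radius of the $B_w$ lies in $[1,k]$. Lemma \ref{l4} gives $m$ matrices with
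$$\ell=\lceil k\log_mq\rceil,\qquad n\le2q^{k+2j},\qquad1\le\rho^\ell\le k .$$

Restrict $V$ to the subspace given by that lemma, and let $W=\sum_aV_a^{k/d}$. This is a form of degree $k$, and $V^{k/d}\le W\le NV^{k/d}$. A product of $j\ell$ matrices $A_i$ sends $x_{\bf w}$ to $q^jx'_{\bf w}$. Therefore
\begin{equation}\label{avg}
q^{jk}\,W(x'_{\bf w})\le N\gamma^{j\ell k}\,W(x_{\bf w}).
\end{equation}

For uniform $w\in\mathcal C$, the values of $w$ at any $k$ distinct points are independent and uniform, and so are those of $w+g$. Thus $x_w$ and $x_{w+g}$ have the same moments up to order $k$. Since $W(y_1\otimes\dots\otimes y_j)$ has degree $k$ in each $y_i$, the numbers $W(x_{\bf w})$ and $W(x'_{\bf w})$ have the same mean over $\mathcal C^j$. This mean is positive. Averaging (\ref{avg}) and using $\rho^\ell\le k$, we obtain
$$N^{1/(jk)}(\gamma/\rho)^\ell\ge q/k .$$
As $q\to\infty$ we have $(q/k)^{1/\ell}\to m^{1/k}$, which proves (a). In case (b) we have $(\gamma/\rho)^\ell\le m^{1/(2k)}\sqrt q$, so $N\ge(\sqrt q/(km))^{jk}$. It suffices to take $q$ large and then $j$ large.
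\end{proof}

In (b) the accuracy corresponds to $\kappa=2k$. Polytopes given by their facets, and maxima of quadratic forms, may thus need $n^{(1-\delta)\kappa/8}$ pieces, even for two matrices. Part (a) shows that the accuracy of Theorem \ref{t1}, obtained by computing with forms of degree $k$, is beyond the reach of every polynomial Lyapunov function of that degree.

\section{Discussion}

For fixed $m$ and $\epsilon$, we have not determined the best exponent of $n$. The upper bound is $\kappa/2+O(1)$, and Theorem \ref{t5} gives $\kappa/8$ for maxima of quadratic forms. For general algorithms, Theorem \ref{t4} shows that the exponent is unbounded unless FPT=W[1]. Lemma \ref{l5} shows further that an exponent $o(\kappa)$ would solve vector sum in time $f(h)s^{o(h)}$. We do not know whether the constant $1/2$ can be lowered, even for non-negative matrices.

We have also not optimized the polynomial factors in (\ref{main}). In particular, for fixed $n$, Theorem \ref{t3} is uniform in the matrices but does not improve the exponent $(n+1)/2$ of \cite{P96}. Finally, Theorem \ref{t2} uses randomness and returns no certificate of stability. It would be interesting to know whether the phases can be chosen deterministically at the same cost.

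\begin{thebibliography}{99}
\bibitem{AJPR} A. A. Ahmadi, R. M. Jungers, P. A. Parrilo, M. Roozbehani, Joint spectral radius and path-complete graph Lyapunov functions, SIAM J. Control Optim. 52 (2014).
\bibitem{AS} T. Ando, M.-H. Shih, Simultaneous contractibility, SIAM J. Matrix Anal. Appl. 19 (1998).
\bibitem{AFM} S. Arya, G. D. da Fonseca, D. M. Mount, Near-optimal $\varepsilon$-kernel construction and related problems, Proc. SoCG 2017.
\bibitem{BN} V. D. Blondel, Yu. Nesterov, Computationally efficient approximations of the joint spectral radius, SIAM J. Matrix Anal. Appl. 27 (2005); arXiv:math/0407485.
\bibitem{BNT} V. D. Blondel, Yu. Nesterov, J. Theys, On the accuracy of the ellipsoid norm approximation of the joint spectral radius, Linear Algebra Appl. 394 (2005).
\bibitem{Bo} J. Bochi, Inequalities for numerical invariants of sets of matrices, Linear Algebra Appl. 368 (2003).
\bibitem{Co} A. Condon, The complexity of the max word problem and the power of one-way interactive proof systems, Comput. Complexity 3 (1993).
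\bibitem{DV} D. Dadush, S. Vempala, Near-optimal deterministic algorithms for volume computation via M-ellipsoids, Proc. Natl. Acad. Sci. USA 110 (2013).
\bibitem{Di} I. Dinur, The PCP theorem by gap amplification, J. ACM 54 (2007).
\bibitem{Du} R. M. Dudley, Metric entropy of some classes of sets with differentiable boundaries, J. Approx. Theory 10 (1974).
\bibitem{H} M. Herman, Une m\'ethode pour minorer les exposants de Lyapounov\dots, Comment. Math. Helv. 58 (1983).
\bibitem{KLM} Karthik C. S., B. Laekhanukit, P. Manurangsi, On the parameterized complexity of approximating dominating set, J. ACM 66 (2019).
\bibitem{KM} H. K\"onig, V. Milman, On the covering numbers of convex bodies, Lecture Notes in Math. 1267 (1987).
\bibitem{KTK} M. K. Kozlov, S. P. Tarasov, L. G. Khachiyan, Polynomial solvability of convex quadratic programming, Soviet Math. Dokl. 20 (1979).
\bibitem{MIT} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch, ETH is dead, long live SH, arXiv:2611.02650 (2026).
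\bibitem{NNR} M. Nasz\'odi, F. Nazarov, D. Ryabogin, Fine approximation of convex bodies by polytopes, Amer. J. Math. 142 (2020).
\bibitem{PJ} P. A. Parrilo, A. Jadbabaie, Approximation of the joint spectral radius using sum of squares, Linear Algebra Appl. 428 (2008).
\bibitem{P96} V. Yu. Protasov, The joint spectral radius and invariant sets of linear operators, Fundam. Prikl. Mat. 2 (1996).
\bibitem{P97} V. Yu. Protasov, The generalized joint spectral radius. A geometric approach, Izv. Math. 61 (1997).
\bibitem{RS} G.-C. Rota, G. Strang, A note on the joint spectral radius, Indag. Math. 22 (1960).
\bibitem{SH} R. E. Stearns, H. B. Hunt III, Power indices and easier hard problems, Math. Systems Theory 23 (1990).
\bibitem{TB} J. N. Tsitsiklis, V. D. Blondel, The Lyapunov exponent and joint spectral radius of pairs of matrices are hard, when not impossible, to compute and to approximate, Math. Control Signals Systems 10 (1997).
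\bibitem{V} G. Valiant, Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem, J. ACM 62 (2015).
\end{thebibliography}

\end{document}
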